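\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts,lmodern,hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[The strict Levine-Weinberger inequality]{A note on the strict Levine-Weinberger inequality on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that the Neumann and Dirichlet eigenvalues of the Laplacian satisfy $\mu_{k+d}<\lambda_k$ for all $k$ on every bounded convex domain of $\R^d$, $d\geq 2$. Levine and Weinberger obtained this in 1986 for smooth boundaries, and only the weak inequality in general. When $\lambda_k$ has multiplicity $r$, we also replace the shift $d$ by the Hopf-Stiefel number $d\circ r$. Finally we show that on such domains the first Hodge eigenvalue on exact forms increases strictly with the degree.
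\end{abstract}

\section{Introduction}

On a bounded Lipschitz domain $\Om\subset\R^d$ ($d\geq 2$), let
$$
0=\mu_1<\mu_2\leq\mu_3\leq\cdots \quad\mbox{and}\quad 0<\lambda_1<\lambda_2\leq\lambda_3\leq\cdots
$$
be the eigenvalues of $-\Delta$ with Neumann and Dirichlet boundary conditions respectively, repeated according to multiplicity. The min-max principle gives $\mu_k\leq\lambda_k$, and it is an old problem to decide how far the index on the left can be shifted. Friedlander \cite{friedlander} and Filonov \cite{filonov} proved that $\mu_{k+1}<\lambda_k$ always holds. Under convexity more is true. Extending a planar result of Payne \cite{payne}, Levine and Weinberger \cite{LW} established that
\begin{equation}
\label{eq:LW}
\mu_{k+d}<\lambda_k,\quad k\geq 1,
\end{equation}
when $\Om$ is convex with a sufficiently smooth boundary. For a general convex domain they used an approximation, which only yields $\mu_{k+d}\leq\lambda_k$. This is not a purely technical loss. Their strict inequality comes from a boundary integral involving the curvature, and this integral vanishes for instance on a box. \smallskip

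Recently the subject has been active again. In the plane, Rohleder \cite{rohleder} proved $\mu_{k+2}\leq\lambda_k$ for simply connected Lipschitz domains, with strict inequality if $\lambda_k$ is simple or if the boundary contains a segment. He then removed these two restrictions in \cite{rohleder_strict}. This settles \eqref{eq:LW} for convex domains when $d=2$, but the proof relies on the planar duality between the Dirichlet and Neumann problems. The inequality $\mu_3<\lambda_1$ without convexity is obtained in \cite{tang_zhang,filonov_mu3}, and larger shifts are available for large $k$ or large $d$, cf. \cite{freitas_gama,filonov_large}. To our knowledge, whether \eqref{eq:LW} holds on every convex domain has remained open in dimension three and higher; see the account in \cite{tang_zhang}. The purpose of this note is to answer this question. We do not address the conjecture that $\mu_{k+d}\leq\lambda_k$ holds without any convexity assumption. \smallskip

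Our argument also improves the shift at multiple eigenvalues. To state the result, recall that the Hopf-Stiefel number $d\circ r$ is the smallest integer $m$ such that $(x+y)^m=0$ in the ring $\mathbb{F}_2[x,y]/(x^d,y^r)$. It satisfies $\max\{d,r\}\leq d\circ r\leq d+r-1$. For instance $d\circ 1=d$, $d\circ 2=d+1$ when $d$ is odd, and $3\circ 5=7$.

\begin{theo}
\label{theo:main}
Let $\Om\subset\R^d$ ($d\geq 2$) be any non-empty bounded convex open set. Then for all $k\geq 1$,
$$
\mu_{k+d}<\lambda_k .
$$
More precisely, if $r$ denotes the multiplicity of $\lambda_k$, then
$$
\mu_{k+(d\circ r)}<\lambda_k .
$$
\end{theo}

As in \cite{payne,LW}, the test functions are the directional derivatives of a Dirichlet eigenfunction. The new point is the analysis of the equality case. If equality held, one of these derivatives would differ from a Neumann eigenfunction by a Dirichlet one, and would therefore be Lipschitz up to the boundary. This extra regularity allows us to prove an exact Reilly type formula on an arbitrary convex domain, in which the curvature is a measure. The formula forces the boundary to be flat wherever the derivative does not vanish, and a reflection argument then leads to a contradiction. \smallskip

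The non-smooth case has a consequence for smooth domains too: by compactness, the ratio $\mu_{k+d}/\lambda_k$ is bounded by a constant smaller than one which depends only on $d$ and $k$. We also consider a companion inequality for differential forms, known in weak form from the work of Guerini and Savo \cite{guerini_savo}, and prove that it is always strict. In dimension three this places the first Maxwell eigenvalue of a convex cavity strictly between $\mu_2$ and $\lambda_1$, as conjectured by Pauly \cite{pauly}. \smallskip

The paper is organized as follows. Section \ref{sect:material} collects the regularity results we need, establishes the Reilly type formula of Lemma \ref{lemme:reilly} and the rigidity statement of Proposition \ref{prop:rigid}, and concludes with the proof of Theorem \ref{theo:main}. Section \ref{sect:further} contains the uniform bound, a larger shift under a mirror symmetry, and the result on differential forms. In the Appendix we test the sharpness of Theorem \ref{theo:main} on Euclidean balls.

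\section{Preliminary results and proof of Theorem \ref{theo:main}}
\label{sect:material}

\subsection{Basic material and notation}

From now on $\Om\subset\R^d$ is a non-empty bounded convex open set and $d\geq 2$. Its boundary is Lipschitz, so the outer unit normal $\nu$ is defined almost everywhere. Functions are real-valued unless otherwise stated, and $\partial_a=\langle a,\nabla\rangle$ for $a\in\R^d$. We fix a Dirichlet eigenvalue $\lambda$, denote by $E$ its eigenspace, and set
$$
Q(u,v)=\int_\Om\left(\langle\nabla u,\nabla v\rangle-\lambda\,uv\right)dx,\quad u,v\in H^1(\Om).
$$
Thus $Q(u,\cdot)=0$ on $H^1(\Om)$ if and only if $u$ is zero or a Neumann eigenfunction with eigenvalue $\lambda$. Recall that weak solutions to $\Delta u+\lambda u=0$ in an open set are real-analytic. \smallskip

We use two classical regularity results for convex domains.
\begin{enumerate}
\item[$(R_1)$] Dirichlet eigenfunctions belong to $H^2(\Om)$, and every $f\in H^2(\Om)\cap H^1_0(\Om)$ satisfies the Miranda-Talenti inequality
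$$
\int_\Om\Vert\nabla^2f\Vert_{HS}^2\,dx\leq\int_\Om(\Delta f)^2\,dx,
$$
where $\Vert\cdot\Vert_{HS}$ is the Hilbert-Schmidt norm; cf. \cite{kadlec}, \cite[Chapter 3]{grisvard} or \cite{smears_suli}.
\item[$(R_2)$] Dirichlet and Neumann eigenfunctions are Lipschitz on $\overline\Om$.
\end{enumerate}
Indeed eigenfunctions are bounded, so $(R_2)$ follows in the Dirichlet case from the usual barrier at a supporting hyperplane. In the Neumann case it follows from Maz'ya's theorem \cite{mazya}: on a bounded convex domain, a solution to the Neumann problem $-\Delta u=f$ with $f\in L^q(\Om)$, $q>d$, has a bounded gradient. \smallskip

The next unique continuation property is standard, and was used in the same context by Filonov \cite{filonov}.

\begin{lem}
\label{lemme:UC}
Let $u\in H^1(\Om)$ satisfy $Q(u,\cdot)=0$. If the trace of $u$ vanishes on a non-empty relatively open subset of $\dO$, then $u=0$.
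\end{lem}
\begin{proof}
Choose a ball $B$ centered on $\dO$ such that the trace vanishes on $B\cap\dO$. The extension of $u$ by zero belongs to $H^1(B)$. It solves $\Delta u+\lambda u=0$ weakly in $B$, since $Q(u,\chi)=0$ for all $\chi\in C_c^\infty(B)$. Being analytic and null on $B\setminus\overline\Om$, it vanishes in $B$. Hence $u$ vanishes in $\Om$.
\end{proof}

\subsection{Reilly type formulas for a directional derivative}

We begin with the basic properties of the test functions. The second one is due to Levine and Weinberger \cite{LW} for smooth domains. We derive it from $(R_1)$ by a linear change of variables, so that no smoothness is required.

\begin{lem}
\label{lemme:test}
Let $\vp\in E$, $a\in\R^d$ and $w=\partial_a\vp\in H^1(\Om)$. Then:
\begin{enumerate}
\item[$(i)$] $Q(w,h)=0$ for all $h\in H^1_0(\Om)$;
\item[$(ii)$] $Q(w,w)\leq 0$;
\item[$(iii)$] if $w\in H^1_0(\Om)$, then $a=0$ or $\vp=0$.
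\end{enumerate}
\end{lem}
\begin{proof}
Since derivatives commute with the Laplacian, $\Delta w+\lambda w=0$ in $\Om$, which is $(i)$. For the other two items we may assume that $a=e_d$, the last vector of the canonical basis. \smallskip

Let $A$ be the diagonal matrix with entries $(\sqrt\ve,\ldots,\sqrt\ve,1)$, and apply $(R_1)$ to $\vp\circ A$ on the convex domain $A^{-1}\Om$. This gives
$$
\int_\Om\Big((\partial_d^2\vp)^2+2\ve\sum_{j<d}(\partial_j\partial_d\vp)^2\Big)dx\leq\int_\Om\Big(\partial_d^2\vp+\ve\sum_{j<d}\partial_j^2\vp\Big)^2dx .
$$
The terms of order zero cancel. Dividing by $2\ve$, letting $\ve\to0$ and then adding $\int_\Om(\partial_d^2\vp)^2\,dx$ to both sides, we get
$$
\int_\Om\vert\nabla w\vert^2\,dx\leq\int_\Om\Delta\vp\;\partial_dw\,dx=-\lambda\int_\Om\vp\;\partial_dw\,dx=\lambda\int_\Om w^2\,dx,
$$
where we used that $\vp\in H^1_0(\Om)$. This proves $(ii)$. \smallskip

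Finally $h=x_d\,\vp$ belongs to $H^1_0(\Om)$ and satisfies $\Delta h+\lambda h=2w$. If $w\in H^1_0(\Om)$, then $Q(h,w)=-2\int_\Om w^2\,dx$, whereas $Q(h,w)=0$ by $(i)$. Thus $\partial_d\vp=0$, and $\vp=0$ because $\Om$ is bounded.
\end{proof}

To understand the equality case in $(ii)$ we need an identity. Write $x=(y,t)\in\R^{d-1}\times\R$ and let $G$ be the projection of $\Om$ on $\R^{d-1}$, so that
$$
\Om=\{(y,t):y\in G,\ g_-(y)<t<g_+(y)\}.
$$
Here $g_+$ is concave and $g_-$ is convex, and both are locally Lipschitz in $G$. Therefore
$$
m_+=-\Delta g_+\quad\mbox{and}\quad m_-=\Delta g_-
$$
are non-negative Radon measures on $G$. The boundary $\dO$ is the disjoint union of the graphs of $g_\pm$ over $G$ and of the lateral part $\Gamma_0=\dO\cap(\partial G\times\R)$. For a function $f$ on $\overline\Om$ we write $f_\pm(y)=f(y,g_\pm(y))$.

\begin{lem}
\label{lemme:reilly}
Let $\vp\in E$ and assume that $w=\partial_d\vp$ is Lipschitz on $\overline\Om$. Then $w$ vanishes on $\Gamma_0$ and
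\begin{equation}
\label{eq:reilly}
Q(w,w)=-\frac12\int_Gw_+^2\,dm_+-\frac12\int_Gw_-^2\,dm_- .
\end{equation}
\end{lem}
\begin{proof}
Let us first consider the lateral part. Given $y_0\in\partial G$, the set $I=\overline\Om\cap\{y=y_0\}$ is a vertical segment contained in $\dO$, possibly reduced to a point. Suppose that $I$ has positive length, and fix $x_0\in\Om$. The derivative of $\vp$ along the segments $(1-s)I+sx_0\subset\Om$ is $w$. Letting $s\to0$, the same holds along $I$. Since $\vp=0$ on $I$, we obtain $w=0$ on $I$. Suppose now that $I=\{z\}$, and take $y_n\in G$ tending to $y_0$. By Rolle's theorem, $w$ vanishes at some point $z_n$ of the vertical chord above $y_n$. These points converge to $z$, so that $w(z)=0$. \smallskip

We turn to \eqref{eq:reilly}. Set $X=\nabla\vp$, whose components are in $H^1(\Om)$. We have $\partial_jw=\partial_dX_j$ and, for all $v\in H^1(\Om)$,
$$
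-\lambda\int_\Om wv\,dx=\lambda\int_\Om\vp\;\partial_dv\,dx=-\sum_{j=1}^d\int_\Om\partial_jX_j\,\partial_dv\,dx .
$$
The terms with $j=d$ cancel in $Q(w,v)$, and we are left with a sum of Jacobians:
\begin{equation}
\label{eq:jac}
Q(w,v)=\sum_{j<d}\int_\Om\left(\partial_dX_j\,\partial_jv-\partial_jX_j\,\partial_dv\right)dx .
\end{equation}
Assume that $v$ is Lipschitz and vanishes for $y$ outside a compact subset of $G$. We use the coordinates $(y,s)\in G\times(0,1)$ defined by $t=(1-s)g_-(y)+sg_+(y)$, which are bi-Lipschitz above compact subsets of $G$. Functions written in these coordinates are denoted with a tilde. By the chain rule and an integration by parts, the $j$-th term in \eqref{eq:jac} equals
$$
\int_G\int_0^1\left(\partial_s\tilde X_j\,\partial_j\tilde v-\partial_j\tilde X_j\,\partial_s\tilde v\right)ds\,dy=\int_G\Big[\tilde X_j\,\partial_j\tilde v\Big]_{s=0}^{s=1}\,dy .
$$
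To justify the integration by parts, mollify $\tilde v$ in the variable $y$ and pass to the limit. The gradients converge in $L^2$, and so do the derivatives $\partial_j\tilde v(\cdot,0)$ and $\partial_j\tilde v(\cdot,1)$. \smallskip

The traces of $X_j$ are determined by the Dirichlet condition. Indeed,
$$
\partial_j\tilde\vp=\tilde X_j+\left((1-s)\,\partial_jg_-+s\,\partial_jg_+\right)\tilde w,
$$
and the right-hand side is a continuous function of $s\in[0,1]$ with values in $L^2_{\rm loc}(G)$. As $\tilde\vp(\cdot,s)$ tends to zero when $s\to0$ or $s\to1$, we deduce that $(X_j)_\pm=-w_\pm\,\partial_jg_\pm$. Hence
\begin{equation}
\label{eq:boundary}
Q(w,v)=-\int_Gw_+\,\langle\nabla g_+,\nabla v_+\rangle\,dy+\int_Gw_-\,\langle\nabla g_-,\nabla v_-\rangle\,dy .
\end{equation}

It remains to choose $v$. For $\ve>0$ let $T_\ve(\tau)={\rm sign}(\tau)\max\{\vert\tau\vert-\ve,0\}$. The compact set $\dO\cap\{\vert w\vert\geq\ve\}$ does not meet $\Gamma_0$, so it projects onto a compact subset $K$ of $G$. Take $\chi\in C_c^\infty(G)$ equal to $1$ on $K$ and set $v=\chi(y)\,T_\ve(w)$. Then $v-T_\ve(w)$ is Lipschitz and vanishes on $\dO$, whence $Q(w,v)=Q(w,T_\ve(w))$ by Lemma \ref{lemme:test} $(i)$. Moreover
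$$
w_\pm\nabla v_\pm=\nabla\zeta_\pm,\quad\mbox{where}\quad\zeta_\pm=\tfrac12\max\{w_\pm^2-\ve^2,0\},
$$
and the functions $\zeta_\pm$ are Lipschitz with compact support in $G$. Therefore \eqref{eq:boundary} becomes
$$
Q(w,T_\ve(w))=-\int_G\zeta_+\,dm_+-\int_G\zeta_-\,dm_- .
$$
When $\ve\to0$, $T_\ve(w)$ tends to $w$ in $H^1(\Om)$ and $\zeta_\pm$ increases to $w_\pm^2/2$. Formula \eqref{eq:reilly} follows by monotone convergence.
\end{proof}

The Lipschitz assumption in Lemma \ref{lemme:reilly} fails in general, for instance near an obtuse corner. However it comes for free in the only situation where we need it, as the proof of the following rigidity result shows.

\begin{prop}
\label{prop:rigid}
Let $\vp,\psi\in E$ and $a\in\R^d$, with $\vp\neq0$ and $a\neq0$. Then $u=\partial_a\vp+\psi$ cannot satisfy $Q(u,\cdot)=0$ on $H^1(\Om)$.
\end{prop}
\begin{proof}
We argue by contradiction, assuming without loss of generality that $a=e_d$. By $(R_2)$, the function $w=\partial_d\vp=u-\psi$ is Lipschitz on $\overline\Om$. Moreover $Q(w,w)=Q(\psi,\psi)=0$. Lemma \ref{lemme:reilly} then shows that $m_\pm$ vanishes on the open set $\{w_\pm\neq0\}$. \smallskip

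Let $z\in\dO$ be such that $w(z)\neq0$. Since $z\notin\Gamma_0$, it lies on one of the two graphs, and the corresponding function $g_\pm$ is harmonic near the projection of $z$. Its Hessian matrix is semi-definite with zero trace, so this function is affine there. In other words, for a small ball $B$ centered at $z$, the set $\Om\cap B$ is a half-ball bounded by a hyperplane $H$. Let $\nu$ be the normal to $H$ and let $b=a-\langle a,\nu\rangle\nu$. \smallskip

We extend $\vp$ and $\psi$ from $\Om\cap B$ to $B$ by odd reflection across $H$, and $u$ by even reflection. In view of their boundary conditions, the three extensions solve the Helmholtz equation in $B$, so they are analytic. Thus the identity
$$
u=\langle a,\nu\rangle\,\partial_\nu\vp+\left(\partial_b\vp+\psi\right)
$$
holds in the whole ball $B$. Here $u$ and $\partial_\nu\vp$ are even, whereas $\partial_b\vp+\psi$ is odd. The latter function therefore vanishes in $B$, and then in $\Om$ by analyticity. In particular $\partial_b\vp\in H^1_0(\Om)$, and Lemma \ref{lemme:test} $(iii)$ gives $b=0$. So $H$ is a horizontal supporting hyperplane, and the last coordinate of $z$ is either $\inf_\Om t$ or $\sup_\Om t$. \smallskip

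We have proved that $w$, and hence $u$, vanishes on
$$
\Big\{(y,t)\in\dO:\ \inf_\Om t<t<\sup_\Om t\Big\}.
$$
This set is relatively open in $\dO$, and it is non-empty because $d\geq2$. By Lemma \ref{lemme:UC} we get $u=0$. But then $\partial_a\vp=-\psi\in H^1_0(\Om)$, which contradicts Lemma \ref{lemme:test} $(iii)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
\label{sect:proof}

The last ingredient, needed only for the second statement of the theorem, is the result of Hopf and Stiefel \cite{hopf}, see also \cite[Chapter 12]{shapiro}: if there is a bilinear map $\beta:\R^d\times\R^r\to\R^m$ such that $\beta(a,b)\neq0$ whenever $a\neq0$ and $b\neq0$, then $m\geq d\circ r$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $\lambda=\lambda_k$. Let $W$ be the span of the Dirichlet eigenfunctions with eigenvalue at most $\lambda$, so that $\dim W\geq k$. Let $V$ be the span of the Neumann eigenfunctions with eigenvalue strictly smaller than $\lambda$, and let $P$ be the orthogonal projection of $L^2(\Om)$ onto $V$. We claim that for $a\in\R^d$, $\vp\in E$ and $h\in W$,
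\begin{equation}
\label{eq:claim}
P(\partial_a\vp+h)=0\quad\Longrightarrow\quad h=0\ \mbox{ and }\ (a=0\ \mbox{ or }\ \vp=0).
\end{equation}
Indeed, set $u=\partial_a\vp+h$. By Lemma \ref{lemme:test} $(i)$,
$$
Q(u,u)=Q(\partial_a\vp,\partial_a\vp)+Q(h,h).
$$
Both terms on the right are non-positive, by Lemma \ref{lemme:test} $(ii)$ and the definition of $W$. On the other hand, if $Pu=0$, the expansion of $u$ in Neumann eigenfunctions shows that $Q(u,u)\geq0$, with equality only if $Q(u,\cdot)=0$. Hence $Q(u,\cdot)=0$ and $Q(h,h)=0$, the second equality meaning that $h\in E$. Proposition \ref{prop:rigid} now implies that $a=0$ or $\vp=0$. Then $u=h$ has zero trace, and $h=0$ by Lemma \ref{lemme:UC}. This proves \eqref{eq:claim}. \smallskip

It follows that $P$ is injective on $W$, and that the bilinear map
$$
\R^d\times E\to V/P(W),\quad(a,\vp)\mapsto P(\partial_a\vp)\ \mbox{ mod }P(W),
$$
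does not vanish when $a\neq0$ and $\vp\neq0$. Fixing $\vp$ gives $\dim V-\dim W\geq d$, and the Hopf-Stiefel theorem gives $\dim V-\dim W\geq d\circ r$. So at least $k+(d\circ r)$ Neumann eigenvalues are strictly smaller than $\lambda_k$, as required.
\end{proof}

\section{Further inequalities on convex domains}
\label{sect:further}

\subsection{A uniform gap}

The strict inequality for smooth convex domains does not exclude that $\mu_{k+d}/\lambda_k$ tends to $1$ along a sequence of such domains. Theorem \ref{theo:main} rules this out, since it applies to the possibly singular limit.

\begin{corol}
\label{corol:uniform}
For all $d\geq2$ and $k\geq1$ there exists $c_{d,k}<1$ such that every bounded convex domain $\Om\subset\R^d$ satisfies
$$
\mu_{k+d}(\Om)\leq c_{d,k}\,\lambda_k(\Om).
$$
The best constant is attained by some convex domain.
\end{corol}
\begin{proof}
Let $(\Om_n)$ be a maximizing sequence for the ratio $\mu_{k+d}/\lambda_k$. By scaling and translation, we may assume that the unit ball is a largest ball contained in each $\Om_n$. The Hersch-Protter inequality \cite{protter} gives $\lambda_k(\Om_n)\geq\pi^2/4$, while Kr\"oger's bound \cite{kroger} gives $\mu_{k+d}(\Om_n)\leq C_{d,k}\,{\rm diam}(\Om_n)^{-2}$. Since the supremum of the ratio is positive, the diameters are bounded. By Blaschke's selection theorem, a subsequence converges in the Hausdorff sense to a convex body with non-empty interior $\Om$. Dirichlet and Neumann eigenvalues are continuous under such a convergence, cf. \cite[Section 2.3]{henrot}. So $\Om$ is a maximizer, and its ratio is smaller than $1$ by Theorem \ref{theo:main}.
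\end{proof}

\subsection{Domains with a mirror symmetry}

At the end of \cite{LW}, Levine and Weinberger asked whether the shift $d$ can be improved for convex domains. Filonov \cite{filonov_large} showed that it can when $d$ is large, and Theorem \ref{theo:main} does so at many multiple eigenvalues. Here is another such situation, which covers simple eigenvalues in every dimension $d\geq3$.

\begin{corol}
\label{corol:mirror}
Assume that the bounded convex domain $\Om$ is symmetric with respect to a hyperplane $H$. If $\lambda_k$ is at least the smallest Dirichlet eigenvalue having an odd eigenfunction, then
$$
\mu_{k+2d-2}<\lambda_k .
$$
\end{corol}
\begin{proof}
We count even and odd eigenfunctions separately. Fix one of the two parities, and let $\lambda\leq\lambda_k$ be the largest Dirichlet eigenvalue not exceeding $\lambda_k$ which has an eigenfunction $\vp$ of this parity. It exists by assumption, the first eigenfunction being even. Define $V$, $W$ and $P$ at the level $\lambda$ as in Section \ref{sect:proof}, and let $V'\subset V$ and $W'\subset W$ be the subspaces of the chosen parity. Both $P$ and the derivatives $\partial_a$ with $a$ parallel to $H$ preserve the parity. By \eqref{eq:claim}, the linear map $(a,h)\mapsto P(\partial_a\vp+h)$ is injective from $\R^{d-1}\times W'$ into $V'$, so that $\dim V'\geq\dim W'+d-1$. By the choice of $\lambda$, the dimensions of the two spaces $W'$ add up to at least $k$. Summing over the two parities completes the proof.
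\end{proof}

\subsection{The case of differential forms}

We finish with the Hodge Laplacian under absolute boundary conditions. Denote by ${\rm d}$ the exterior derivative, by $\delta$ the codifferential and by $\iota$ the interior product. This operator is associated with the quadratic form
$$
q(\omega)=\Vert{\rm d}\omega\Vert^2+\Vert\delta\omega\Vert^2,
$$
where $\Vert\cdot\Vert$ is the $L^2$ norm. On a bounded convex domain, the form domain consists of the forms with coefficients in $H^1(\Om)$ such that $\iota_\nu\omega=0$ on $\dO$, and Gaffney's inequality holds with constant one, cf. \cite{mitrea,pauly_ND}:
\begin{equation}
\label{eq:gaffney}
\sum_{j=1}^d\Vert\partial_j\omega\Vert^2\leq q(\omega).
\end{equation}
The spectrum is discrete, there is no harmonic form of positive degree, and ${\rm d}$ maps an eigenform to an exact eigenform with the same eigenvalue, or to zero. For $1\leq p\leq d$, let $\alpha_p$ be the smallest eigenvalue on exact $p$-forms. Then $\alpha_1=\mu_2$ and $\alpha_d=\lambda_1$. By the Hodge decomposition, the smallest eigenvalue on all $p$-forms is $\min\{\alpha_p,\alpha_{p+1}\}$ for $1\leq p\leq d-1$. \smallskip

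Guerini and Savo \cite{guerini_savo} proved that $\alpha_p\leq\alpha_{p+1}$ on smooth convex domains, by contracting an eigenform with parallel vector fields. We use the same test forms and exclude the equality case. The end of the argument, which produces an eigenvector of an operator acting on an eigenspace, is in the spirit of \cite{rohleder_strict}.

\begin{prop}
\label{prop:forms}
On every bounded convex domain $\Om\subset\R^d$ ($d\geq2$) we have
$$
\mu_2=\alpha_1<\alpha_2<\cdots<\alpha_d=\lambda_1 .
$$
\end{prop}
\begin{proof}
Assume that $\alpha_p\geq\alpha_{p+1}$ for some $p$, and write $\alpha=\alpha_{p+1}$. Then $\alpha$ is the smallest eigenvalue on $p$-forms. Let $F$ be the finite-dimensional space of exact $(p+1)$-eigenforms with eigenvalue $\alpha$. Given $\omega\in F$, the $p$-forms $\eta_j=\iota_{e_j}\omega$ belong to the form domain. Since $\omega$ is closed, they satisfy ${\rm d}\eta_j=\partial_j\omega$, and we also have $\delta\eta_j=-\iota_{e_j}\delta\omega$. Using \eqref{eq:gaffney} and $q(\omega)=\Vert\delta\omega\Vert^2=\alpha\Vert\omega\Vert^2$, we obtain
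$$
\sum_{j=1}^dq(\eta_j)=\sum_{j=1}^d\Vert\partial_j\omega\Vert^2+p\,\Vert\delta\omega\Vert^2\leq(p+1)\,\alpha\,\Vert\omega\Vert^2=\alpha\sum_{j=1}^d\Vert\eta_j\Vert^2 .
$$
Thus each $\eta_j$ is zero or an eigenform with eigenvalue $\alpha$, and $\partial_j\omega={\rm d}\eta_j$ belongs to $F$. \smallskip

So the commuting operators $\partial_1,\ldots,\partial_d$ leave $F$ invariant, and they have a common eigenvector in its complexification. This eigenvector is of the form $\exp(\sum_jz_jx_j)\,\omega_0$, with $z\in\mathbb{C}^d$ and $\omega_0$ a non-zero constant form of degree $p+1$. The boundary condition gives $\iota_\nu\omega_0=0$ almost everywhere on $\dO$. As $\Om$ is bounded, the corresponding normals span $\R^d$. Hence $\omega_0=0$, a contradiction.
\end{proof}

When $d=3$, $\alpha_2$ is the first Maxwell eigenvalue of the perfectly conducting cavity $\Om$. Proposition \ref{prop:forms} then reads $\mu_2<\alpha_2<\lambda_1$, which is the strict form of the inequalities of Pauly \cite{pauly}. For the comparison between Maxwell and Dirichlet eigenvalues without convexity, we refer to \cite{rohleder_curl}.

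\section{Appendix}

Let us see on Euclidean balls to what extent Theorem \ref{theo:main} is sharp. For the unit disk, the square roots of the first Dirichlet eigenvalues are the Bessel zeros $j_{0,1}\approx2.405$, which is simple, and $j_{1,1}\approx3.832$, which is double. The square roots of the first six Neumann eigenvalues are
$$
0,\quad j'_{1,1}\approx1.841\ \mbox{(twice)},\quad j'_{2,1}\approx3.054\ \mbox{(twice)},\quad j_{1,1}.
$$
Therefore
$$
\mu_3<\lambda_1<\mu_4\quad\mbox{and}\quad\mu_5<\lambda_3=\mu_6 .
$$
The shifts $2\circ1=2$ and $2\circ2=2$ are thus both attained. In particular $d\circ r$ cannot be replaced by $d+r-1$ in Theorem \ref{theo:main}, although the latter would be the bound for a non-singular bilinear map over the complex numbers. \smallskip

For the unit ball of $\R^3$ we have $\sqrt{\lambda_1}=\pi$. The square roots of the first Neumann eigenvalues are $0$, then approximately $2.082$ with multiplicity $3$ and $3.342$ with multiplicity $5$. Hence $\mu_4<\lambda_1<\mu_5$, and the shift $d$ is again optimal. This example also shows that the assumption on $\lambda_k$ in Corollary \ref{corol:mirror} cannot be dropped. \smallskip

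Finally the restriction $d\geq2$ is necessary. On an interval, the derivative of a Dirichlet eigenfunction is a Neumann eigenfunction, and $\mu_{k+1}=\lambda_k$ for all $k$. This corresponds to the last step in the proof of Proposition \ref{prop:rigid}, where we used boundary points lying outside the two horizontal supporting hyperplanes.

\end{document}
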